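\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{A question of Mader on $K_5$-subdivisions: planar sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mader asked in 1998 whether every graph on $n\ge 4$ vertices with more than $12(n-2)/5$ edges contains $K_4^-$, $K_{2,3}$, or a subdivision of $K_5$. Kawarabayashi, Ma and Yu showed that this would imply the Kelmans-Seymour conjecture. We answer the question in the negative: there are graphs with $258n/107-O(1)$ edges that contain no $K_4^-$, no $K_{2,3}$, and not even a $K_5$ minor. They are assembled from planar sides of 3-separations. By discharging across such separations, we also show that more than $73(n-2)/30$ edges do force $K_4^-$, $K_{2,3}$, or a $K_5$ minor.
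\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $TK_5$ for a subdivision of $K_5$, and $K_4^-$ for $K_4$ with one edge deleted. A planar graph on $n\ge 3$ vertices has at most $3n-6$ edges. Mader \cite{Ma98} extended this bound to all graphs with no $TK_5$, as Dirac had conjectured. He later showed \cite{Ma05} that the extremal graphs are obtained from plane triangulations by pasting along triangles.

If a plane graph contains no $K_4^-$, then no edge lies on two triangular faces, and Euler's formula improves the bound to $12(n-2)/5$ for $n\ge 4$. Equality holds when every edge lies between a triangle and a quadrilateral, as in the cuboctahedron. This bound does not extend to graphs with no $TK_5$, because of $K_{3,n-3}$. Mader \cite{Ma98} asked whether it does extend once $K_{2,3}$ is excluded as well.

\begin{ques}\label{question}
Does every graph on $n\ge 4$ vertices with more than $12(n-2)/5$ edges contain $K_4^-$, $K_{2,3}$, or $TK_5$?
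\end{ques}

A 5-connected graph has at least $5n/2$ edges. Question~\ref{question} therefore suggested a route to the Kelmans-Seymour conjecture, that every 5-connected nonplanar graph contains $TK_5$; this plan is described by Aigner-Horev \cite{AH12}. Ma and Yu \cite{MY10,MY13} proved the conjecture for graphs containing $K_4^-$. Kawarabayashi, Ma and Yu \cite{KMY15} proved it for graphs containing $K_{2,3}$, which left Question~\ref{question} as the only missing step. He, Wang and Yu \cite{HWY1,HWY4} then established the conjecture by a different method, and listed the question as open in \cite{HWY4}. We know of no earlier answer to it.

Our main result is that the answer is negative, even for graphs with no $K_5$ minor.

\begin{theo}\label{counter}
For every integer $k\ge 1$ there is a graph $G_k$ with $n=107k+37$ vertices and
$$258k+84=\frac{12(n-2)}{5}+\frac{6k}{5}$$
edges that contains no $K_4^-$, no $K_{2,3}$, and no $K_5$ minor. In particular, $G_k$ contains no $TK_5$.
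\end{theo}

The excess is linear in $n$, so the bound cannot be repaired by adding a constant or by requiring $n$ to be large. The next result shows that, among graphs with no $K_5$ minor, the examples cannot be made much denser.

\begin{theo}\label{upper}
Every graph on $n\ge 4$ vertices with more than $73(n-2)/30$ edges contains $K_4^-$, $K_{2,3}$, or a $K_5$ minor.
\end{theo}

Thus, in the version of Question~\ref{question} for minors, the correct coefficient lies between $258/107>2.411$ and $73/30<2.434$. We do not determine it exactly. We also do not prove Theorem~\ref{upper} with $TK_5$ in place of a $K_5$ minor, and our examples say nothing about 4-connected graphs.

We now describe the approach. It resembles an idea of He, Wang and Yu \cite[Section 2]{HWY1}: when one side of a separation is planar, Euler's formula can be applied to that side alone, and the absence of $K_4^-$ limits how much charge the side can hold. They use this to rule out certain sides of 5-separations and 6-separations. We consider 3-separations, and look for the sides that hold as much charge as possible.

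We find a planar side with three pairwise nonadjacent boundary vertices, $m$ other vertices, and $12m/5+6/5$ edges. Two such sides may share their boundary without creating $K_{2,3}$. Together they contribute $12/5$ edges beyond the allowance for their own vertices. Now take a plane triangulation on $N$ vertices whose edge set is partitioned into $N-2$ facial triangles, and replace each of these triangles by two such sides. The result meets Mader's bound exactly. However, an actual triangle contributes $3$ edges rather than $12/5$. So each triangle that can be left in place gains $3/5$, and we show that a positive proportion of them can be.

In Section 2, we prove a discharging identity that accounts for every such gain and loss. In Section 3, we construct the planar side and prove Theorem~\ref{counter}. In Section 4, we show that small planar sides always lose charge, and deduce Theorem~\ref{upper}. Section 3 uses only Lemma~\ref{wagner}$(i)$ from Section 2.

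It remains to fix some terminology. We call a graph {\it clean} if it contains neither $K_4^-$ nor $K_{2,3}$ as a subgraph. Equivalently, any two vertices have at most two common neighbors, and any two adjacent vertices have at most one. We say that $G_1\cup G_2$ is obtained by {\it pasting} $G_1$ and $G_2$ along $G_1\cap G_2$. A face of a plane triangulation is identified with the triangle that bounds it. The graph $V_8$ is obtained from an 8-cycle by joining its four pairs of opposite vertices.

\section{Discharging and triangle sums}

We need the following results of Wagner \cite{Wa37}; see also \cite[Section 7.3]{Di17}.

\begin{lem}\label{wagner}
\
\begin{itemize}
\item[$(i)$] Pasting two graphs with no $K_5$ minor along a triangle gives a graph with no $K_5$ minor.
\item[$(ii)$] Every edge-maximal graph with at least four vertices and no $K_5$ minor can be built from plane triangulations and copies of $V_8$ by repeatedly pasting along triangles and edges.
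\end{itemize}
\end{lem}

A {\it triangle sum} is a graph $M$ together with a tree $\mathcal T$. The nodes of $\mathcal T$ are {\it parts} and {\it joints}, every edge of $\mathcal T$ joins a part to a joint, and the following hold.
\begin{itemize}
\item Each part is a plane triangulation with at least four vertices.
\item Each joint $T$ is a triangle, has degree $d(T)\ge 3$ in $\mathcal T$, and is a face of every part adjacent to it. Distinct joints adjacent to a part are distinct faces of that part.
\item $M$ is obtained from the disjoint union of the parts by identifying, for each joint $T$, the $d(T)$ copies of $T$.
\end{itemize}
We allow $\mathcal T$ to consist of a single part. Pasting along a triangle preserves the equation $|E|=3|V|-6$, so $|E(M)|=3|V(M)|-6$.

\begin{lem}\label{sum}
Every $3$-connected graph with no $K_5$ minor is a spanning subgraph of $V_8$ or of a triangle sum.
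\end{lem}

\pf Add edges to obtain an edge-maximal graph $M$ with no $K_5$ minor. Since $M$ is 3-connected, it can be built as in Lemma~\ref{wagner}$(ii)$ without pasting along an edge. Since $V_8$ has no triangle, either $M\cong V_8$, or $M$ is built from plane triangulations by pasting along triangles.

In the latter case, split the triangulations along their separating triangles, so that each pasting is along a face. This gives a tree as above, except that some joints may have degree 2. The two parts at such a joint form a plane triangulation, whose faces are their faces other than the joint. Replace the joint and its two parts by this triangulation, and repeat. \qed

\medskip

Let $G$ be a clean spanning subgraph of a triangle sum $M$. An edge of $M$ is {\it present} if it belongs to $G$, and {\it missing} otherwise. A {\it free face} is a face of a part that is not a joint. Distinct free faces are distinct triangles of $M$. A free face with exactly $i$ present edges is an {\it $i$-face}, and $f_i$ denotes the number of $i$-faces.

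Since $G$ contains no $K_4^-$, a present edge lies on at most one 3-face. It is {\it bare} if it lies on none. Since $G$ contains no $K_{2,3}$, a missing edge lies on at most two 2-faces. Its {\it deficiency} is 2 minus the number of 2-faces containing it. Let $b$ be the number of bare edges, and let $u$ be the sum of the deficiencies of the missing edges. Finally, with $T$ ranging over the joints, let
$$j=\sum_T (d(T)-2)\qquad\mbox{and}\qquad x=\sum_T (d(T)-2)\,|E(T)\cap E(G)|.$$
All these quantities are nonnegative.

\begin{lem}\label{identity}
Let $G$ be a clean spanning subgraph of a triangle sum, with $n$ vertices and $e$ edges. Then
$$10e-24(n-2)=3j-3x-2b-3u-3f_0.$$
\end{lem}

\pf First, we claim that
\begin{itemize}
\item[(1)] each edge $g$ of $M$ lies on exactly $2+\sum_{T\ni g}(d(T)-2)$ free faces.
\end{itemize}
The parts and joints containing $g$ form a subtree of $\mathcal T$, say with $\alpha$ parts and $\beta$ joints. This subtree has $D:=\sum_{T\ni g}d(T)$ edges, so $D=\alpha+\beta-1$. Each of the $\alpha$ parts has two faces containing $g$, and $D$ of these $2\alpha$ faces are copies of joints. Hence $g$ lies on $2\alpha-D=2+D-2\beta$ free faces. This proves (1).

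Let $\mu=3n-6-e$ be the number of missing edges. Let every edge of $M$ send one unit of charge to each free face containing it. By (1), the total charges sent by the present edges and by the missing edges are, respectively,
$$3f_3+2f_2+f_1=2e+x\qquad\mbox{and}\qquad f_2+2f_1+3f_0=2\mu+3j-x.$$
Also, $3f_3=e-b$ and $f_2=2\mu-u$. Substituting, we obtain
$$f_1=e-4\mu+b+2u+x\qquad\mbox{and}\qquad 2f_1=3j-x+u-3f_0.$$
Thus $2(e-4\mu)=3j-3x-2b-3u-3f_0$. Since $e-4\mu=5e-12(n-2)$, the lemma follows. \qed

\medskip

When there are no joints, Lemma~\ref{identity} gives the planar bound $e\le 12(n-2)/5$. In general, it says that this bound can be exceeded only through triangles shared by three or more parts.

\section{Counterexamples}

In this section, we prove Theorem~\ref{counter}. We begin with the planar side, in which every edge lies on one triangle and all other bounded faces are quadrilaterals.

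\begin{lem}\label{side}
There is a clean plane graph $Q$ with $20$ vertices and $42$ edges whose outer cycle contains three vertices, called terminals, such that
\begin{itemize}
\item[$(i)$] any two terminals are nonadjacent and have exactly one common neighbor, and
\item[$(ii)$] no vertex is adjacent to all three terminals.
\end{itemize}
\end{lem}

\pf Let $V(Q)=\{1,\ldots,10\}\cup\{1',\ldots,10'\}$. Let $Q$ be the union of the seven triangles
$$\{1,2,4\},\ \{2,3,5\},\ \{3,1',6\},\ \{5,7,9\},\ \{6,8,9\},\ \{4,7,10\},\ \{4',8,10\}$$
and their images under the involution that exchanges $i$ and $i'$ for every $i$. These fourteen triangles are edge-disjoint, so $Q$ has 42 edges.

Figure~\ref{figQ} is a plane drawing of $Q$, in which the involution is a half turn. The outer cycle is $(1,2,3,1',2',3')$. The bounded faces are the fourteen triangles, the quadrilateral $(4,10,4',10')$, and the quadrilaterals
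$$(2,4,7,5),\quad (3,5,9,6),\quad (1',6,8,4'),\quad (7,9,8,10)$$
together with their images.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.65]
\foreach \i/\s/\t in {1/-6/-2,2/-6/2,3/0/6,4/-3/0,5/-2.2/3.4,6/2.2/3.4,7/-1.6/1.9,8/1.6/1.9,9/0/2.9,10/0/0.9}
{\coordinate (a\i) at (\s,\t); \coordinate (b\i) at ({-(\s)},{-(\t)});}
\foreach \A/\B/\C in {a1/a2/a4,a2/a3/a5,a3/b1/a6,a5/a7/a9,a6/a8/a9,a4/a7/a10,b4/a8/a10,b1/b2/b4,b2/b3/b5,b3/a1/b6,b5/b7/b9,b6/b8/b9,b4/b7/b10,a4/b8/b10}
{\draw[fill=gray!25] (\A)--(\B)--(\C)--cycle;}
\foreach \i in {1,...,10}
{\node[circle,draw,fill=white,inner sep=0pt,minimum size=15pt] at (a\i) {\scriptsize $\i$};
 \node[circle,draw,fill=white,inner sep=0pt,minimum size=15pt] at (b\i) {\scriptsize $\i'$};}
\foreach \A in {a1,a3,b2}
{\node[circle,draw,very thick,inner sep=0pt,minimum size=19pt] at (\A) {};}
\end{tikzpicture}
\caption{\label{figQ} The graph $Q$, with terminals $1$, $3$ and $2'$}
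\end{center}
\end{figure}

The neighbors of the vertices $1,\ldots,10$ are listed below, paired according to the triangles. The remaining neighborhoods are obtained by applying the involution.
$$\begin{array}{r|l@{\qquad\qquad}r|l}
1&\{2,4\},\ \{3',6'\}&6&\{3,1'\},\ \{8,9\}\\
2&\{1,4\},\ \{3,5\}&7&\{5,9\},\ \{4,10\}\\
3&\{2,5\},\ \{1',6\}&8&\{6,9\},\ \{4',10\}\\
4&\{1,2\},\ \{7,10\},\ \{8',10'\}&9&\{5,7\},\ \{6,8\}\\
5&\{2,3\},\ \{7,9\}&10&\{4,7\},\ \{4',8\}
\end{array}$$
In each list, vertices from different pairs are nonadjacent. So every neighborhood induces a perfect matching, and $Q$ contains no $K_4^-$.

Suppose two vertices have three common neighbors. If one of the two has degree 4, then two of the common neighbors are adjacent, and the edge between them lies in two triangles, a contradiction. So the two vertices are $4$ and $4'$. But their only common neighbors are $10$ and $10'$. Hence $Q$ is clean.

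Take $1,3,2'$ as the terminals. Their neighborhoods are
$$\{2,4,3',6'\},\qquad \{2,5,1',6\},\qquad \{1',4',3',5'\},$$
respectively, which gives $(i)$ and $(ii)$. \qed

\medskip

{\sl Proof of Theorem~\ref{counter}}. Let $B$ be the plane triangulation obtained from the 6-cycle $w_0w_1w_2w_3w_4w_5w_0$ by adding two vertices $p,q$, each adjacent to all of $w_0,\ldots,w_5$. Color $p,w_0,w_1$ red, color $q,w_3,w_4$ blue, and color $w_2,w_5$ white. Then $E(B)$ is partitioned into six triangles: the red triangle $pw_0w_1$, the blue triangle $qw_3w_4$, and the four triangles
$$pw_2w_3,\qquad pw_4w_5,\qquad qw_1w_2,\qquad qw_5w_0,$$
each of which has one vertex of each color. We call these four triangles {\it mixed}.

Let $S_k$ be obtained by pasting $k$ copies of $B$ along $pw_2w_3$. It has $5k+3$ vertices. Its edge set is partitioned into $k$ red triangles sharing only $p$, $k$ blue triangles sharing only $w_3$, and $3k+1$ mixed triangles.

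We construct $G_k$ from $S_k$ as follows. For each mixed triangle $T$, delete the three edges of $T$, add two new copies of $Q$, and identify the terminals of each copy with the three vertices of $T$. The vertices of $S_k$ are {\it old}, and all other vertices of $G_k$ are {\it new}. Each copy of $Q$ contributes 17 new vertices and 42 edges. Hence
$$|V(G_k)|=5k+3+34(3k+1)=107k+37$$
and
$$|E(G_k)|=6k+84(3k+1)=258k+84.$$

We claim that
\begin{itemize}
\item[(1)] $G_k$ has no $K_5$ minor.
\end{itemize}
Let $Q^+$ be obtained from $Q$ by making its terminals pairwise adjacent. The three added edges can be drawn in the outer face of $Q$, so $Q^+$ is planar. Now $G_k\cup S_k$ is built from copies of the planar graphs $B$ and $Q^+$ by pasting along triangles. So (1) follows from Lemma~\ref{wagner}$(i)$.

\medskip

It remains to show that
\begin{itemize}
\item[(2)] $G_k$ is clean.
\end{itemize}
Let $v,w$ be distinct vertices of $G_k$. We check that they have at most two common neighbors, and at most one if they are adjacent. Note that adjacent old vertices have the same color. In particular, each copy of $Q$ is an induced subgraph of $G_k$.

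\medskip

{\it Case} 1. One of $v,w$ is new.

Say $v$ is new, and let $Q_v$ be the copy of $Q$ containing it. All neighbors of $v$ lie in $Q_v$. If $w\in V(Q_v)$, then $v$ and $w$ have the same common neighbors in $G_k$ as in $Q_v$, and $Q_v$ is clean. If $w\notin V(Q_v)$, then $v$ and $w$ are nonadjacent, and each common neighbor is a terminal of $Q_v$. By Lemma~\ref{side}$(ii)$, there are at most two.

\medskip

{\it Case} 2. $v$ and $w$ are old and have the same color.

The old neighbors of a new vertex lie in one mixed triangle, and so have distinct colors. Hence every common neighbor of $v$ and $w$ is old and has their color. Each color class induces either an edgeless graph or a union of triangles that share exactly one vertex. So $v$ and $w$ have at most one common neighbor.

\medskip

{\it Case} 3. $v$ and $w$ are old and have different colors.

Then they are nonadjacent and have no old common neighbor. A new common neighbor lies in a copy of $Q$ in which both $v$ and $w$ are terminals. The mixed triangles are edge-disjoint, so there are at most two such copies. By Lemma~\ref{side}$(i)$, each of them contains exactly one common neighbor. This proves (2), and the theorem. \qed

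\medskip

For example, $G_1$ has 144 vertices and 342 edges, whereas $12\cdot 142/5=340.8$. Adding at most 106 isolated vertices to a suitable $G_k$ gives examples with $258n/107-O(1)$ edges for every large $n$.

\section{Small planar sides}

In this section, we prove Theorem~\ref{upper}. By Lemma~\ref{identity}, it is enough to control $j$. The tree of a triangle sum with a joint has more than $j$ leaves, and each leaf is a planar side of a 3-separation. We show that a leaf either has many vertices or contributes to the negative terms in Lemma~\ref{identity}.

Let $G$ be a clean spanning subgraph of a triangle sum with at least one joint. Let $L$ be a leaf of the tree. Then $L$ is a part, adjacent to a single joint $T$. The vertices of $L-V(T)$ are {\it interior}, and $m(L)$ denotes their number. The edges in $E(L)-E(T)$ are {\it inner}. Each inner edge lies on exactly two free faces, and both belong to $L$. Let
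\begin{itemize}
\item $b(L)$ be the number of bare inner edges,
\item $u(L)$ be the sum of the deficiencies of the missing inner edges, and
\item $y(L)$ be the number of edges of $T$ that lie on a 3-face of $L$.
\end{itemize}
Recall that 3-faces are free faces, so $T$ itself is not a 3-face. The {\it cost} of $L$ is
$$c(L)=2b(L)+3u(L)+3y(L).$$

\begin{lem}\label{leaf}
Suppose $G$ is $3$-connected. Then $c(L)\ge 3-m(L)/3$ for every leaf $L$.
\end{lem}

\pf Write $m=m(L)$. We may assume that $c(L)\le 2$, so $u(L)=y(L)=0$ and $b(L)\le 1$. Throughout the proof, faces are free faces of $L$. There are $2m+1$ of them, and each contains at most one edge of $T$. We have
\begin{itemize}
\item[(1)] every face is a 2-face or a 3-face, and every 3-face has at least two interior vertices.
\end{itemize}
Indeed, a face with two missing edges would contain a missing inner edge of positive deficiency. A 3-face with two vertices in $T$ would contribute to $y(L)$.

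Next, we claim that
\begin{itemize}
\item[(2)] $m\ge 3$.
\end{itemize}
Suppose $m\le 2$. By (1), and since no edge lies on two 3-faces, there are at most $m-1$ 3-faces. Since $G$ has minimum degree at least 3, there are at least $2m+1$ present inner edges. So $b(L)\ge 2m+1-3(m-1)\ge 2$, a contradiction.

\medskip

If $b(L)=1$, then $c(L)=2$ and the lemma follows from (2). So we may assume that $c(L)=0$, and we must show that $m\ge 9$.

Let $t$ be the number of 3-faces, and let $r$ be the number of present edges of $T$. For $v\in V(L)$, let $t(v)$ be the number of 3-faces containing $v$. No inner edge is bare, so $v$ is incident with exactly $2t(v)$ present inner edges. Hence $t(v)\ge 2$ if $v$ is interior. Also, $t(v)\ge 1$ if $v\in V(T)$, as otherwise $V(T)-\{v\}$ would be a 2-cut in $G$. We claim that
\begin{itemize}
\item[(3)] $3t\ge 2m+3$ and $4m+2=5t+r$.
\end{itemize}
The inequality follows by summing $t(v)$ over $V(L)$. For the equation, note that there are $3t$ present inner edges. By (1), each of them, and each present edge of $T$, lies on exactly one 2-face. There are $2m+1-t$ 2-faces, so $2(2m+1-t)=3t+r$. This proves (3).

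\medskip

By (3), we have $t\ge r+4$ and $t+r\equiv 2\pmod 4$. If $t+r\ge 10$, then $t\ge 7$ and $4m+2=4t+(t+r)\ge 38$, so $m\ge 9$. Thus we may assume that $t+r=6$. Then
\begin{itemize}
\item[(4)] $(t,r,m)$ is $(5,1,6)$ or $(6,0,7)$. In the first case, all the lower bounds on $t(v)$ are attained. In the second, exactly one of them is exceeded, and it is exceeded by 1.
\end{itemize}
We need two further observations.
\begin{itemize}
\item[(5)] Two 3-faces share at most one vertex, and three 3-faces cannot meet pairwise in three distinct vertices.
\end{itemize}
In either situation, some edge of $G$ would lie in two triangles.
\begin{itemize}
\item[(6)] Let $vw$ be a missing edge of $T$, and let $vwz$ be the face containing it. Then $z$ lies on a 3-face with $v$ and on a 3-face with $w$. Distinct missing edges of $T$ give distinct vertices $z$.
\end{itemize}
By (1), the edges $vz$ and $wz$ are present. They are not bare, which gives the first assertion. If missing edges $vw$ and $vw'$ of $T$ gave the same vertex $z$, then $vz$ would lie on two 2-faces, and so would be bare. This proves (6).

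\medskip

{\it Case} 1. $t(v)\ge 3$ for some $v\in V(L)$.

By (4), we have $r=0$, the vertex $v$ is interior, and each vertex of $T$ lies on exactly one 3-face. These three 3-faces are distinct by (1). By (6), they meet pairwise in three distinct vertices, contrary to (5).

\medskip

{\it Case} 2. $t(v)\le 2$ for all $v\in V(L)$.

Let $\Delta$ be the graph whose vertices are the 3-faces, with two of them adjacent if they share a vertex. By (5), $\Delta$ is triangle-free, and its edges correspond to the vertices $v$ with $t(v)=2$. Its maximum degree is at most 3. By (4), either $\Delta$ has five vertices and six edges, or it has six vertices and eight edges.

A 5-cycle in $\Delta$ would be induced, and any further vertex would have at most two neighbors on it. This would leave too few edges, so $\Delta$ is bipartite. Hence $\Delta$ is $K_{2,3}$, or $K_{3,3}$ with one edge deleted. In both graphs, the vertices of degree 2 are pairwise nonadjacent.

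By (4), the number of vertices $v\in V(T)$ with $t(v)=1$ is three if $r=1$, and two if $r=0$. So two such vertices are the ends of a missing edge of $T$. By (1), the 3-faces containing them are distinct and have degree 2 in $\Delta$. By (6), these two 3-faces are adjacent in $\Delta$, a contradiction. \qed

\medskip

{\sl Proof of Theorem~\ref{upper}}. Suppose the theorem fails, and choose a counterexample $G$ with $n$ minimum. So $G$ is clean, has no $K_5$ minor, and has $e>73(n-2)/30$ edges. A clean graph on four vertices has at most four edges, so $n\ge 5$. We claim that
\begin{itemize}
\item[(1)] $G$ is 3-connected.
\end{itemize}
Deleting a vertex of degree at most 2 would give a smaller counterexample. So $G$ has minimum degree at least 3. Suppose $G=H_1\cup H_2$, where $|V(H_1\cap H_2)|\le 2$ and each $H_i$ has a vertex not in the other. Then $4\le |V(H_i)|<n$ for $i=1,2$. By the choice of $G$,
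$$e\le \frac{73}{30}\bigl(|V(H_1)|+|V(H_2)|-4\bigr)\le \frac{73}{30}(n-2),$$
a contradiction. This proves (1).

\medskip

Since $V_8$ has eight vertices and only twelve edges, Lemma~\ref{sum} shows that $G$ is a spanning subgraph of a triangle sum. Let $\mathcal T$ be its tree, and define $j,x,b,u$ as in Section 2. There is at least one joint, as otherwise $e\le 12(n-2)/5$ by Lemma~\ref{identity}. Let $\mathcal L$ be the set of leaves of $\mathcal T$. Then
\begin{itemize}
\item[(2)] $|\mathcal L|\ge j+2$,\quad $\sum_{L\in\mathcal L}m(L)\le n-3$,\quad and\quad $\sum_{L\in\mathcal L}c(L)\le 2b+3u+3x$.
\end{itemize}
The first inequality holds because $|\mathcal L|-2$ is the sum, over the non-leaf nodes of $\mathcal T$, of their degree minus 2. The second holds because the interiors of the leaves are disjoint from each other and from the joints. For the third, distinct leaves have no inner edge in common, so $\sum b(L)\le b$ and $\sum u(L)\le u$. An edge counted by $y(L)$ is a present edge of a joint, so it contributes at least 1 to $x$. It lies on only one 3-face, so it is counted for only one leaf. Hence $\sum y(L)\le x$, which proves (2).

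\medskip

Now Lemma~\ref{identity}, (2) and Lemma~\ref{leaf} give
$$10e-24(n-2)\le 3j-\sum_{L\in\mathcal L}c(L)\le \sum_{L\in\mathcal L}\bigl(3-c(L)\bigr)-6\le \frac{n-3}{3}-6<\frac{n-2}{3}.$$
Thus $e<73(n-2)/30$, a contradiction. \qed

\end{document}
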